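\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}

\title[Total colorings with acyclic edge classes]
{Total colorings with acyclic edge classes: excluded minors,
surfaces, and a freely colorable spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C10, 05C83, 05B35}

\begin{document}

\begin{abstract}
Schreib recently proved a conjecture of Borowiecki and Broere by showing
that every proper $4$-coloring of a planar graph extends to a $4$-coloring
of the edges in which every class is a forest and no edge has the color of
one of its ends. We strengthen this in three ways. First, in a connected
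graph the colors on a suitable spanning tree can be prescribed arbitrarily,
so there are at least $2^{n-1}$ extensions, which is sharp. The vertex
classes need only induce forests, and the result holds with $k$ colors for
graphs that become planar after deleting $k-4$ vertices. Second, the
Borowiecki--Broere conjecture holds for all $K_5$-minor-free graphs, the
largest minor-closed class for which it could hold. Third, for an arbitrary
vertex $4$-coloring of a graph on any surface, we bound the number of edges
that must be left uncolored. The bound is exact for every nonconstant
coloring of every triangulation.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple. A \emph{$k$-coloring} of $G$ is any map
$\phi\colon V(G)\to[k]=\{1,\dots,k\}$, and its classes are
$V_c=\phi^{-1}(c)$. It is a \emph{forest coloring} if every class induces a
forest. In particular, proper colorings are forest colorings. A coloring
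$\psi$ of a set of edges is \emph{admissible} if
$\psi(uv)\in[k]\setminus\{\phi(u),\phi(v)\}$ for each of these edges, and
\emph{acyclic} if it has no monochromatic cycle. An \emph{extension} of
$\phi$ is an admissible acyclic coloring of $E(G)$. A \emph{generalized
total $k$-coloring} is a proper $k$-coloring together with an extension.
This is the $(\mathcal O,\mathcal D_1)$ case of the notion introduced
in~\cite{BKMM}.

\subsection*{Previous results}
Borowiecki and Broere~\cite{BB} conjectured that every planar graph has a
generalized total $4$-coloring. They also stated a weaker conjecture in
which $\phi$ may be a forest coloring. Cara and Dorfling~\cite{CD} proved
the weaker one for two infinite families. Schreib~\cite{Sch} settled both,
using the Four Color Theorem and the following result, which is the
strongest we know of:
\begin{quote}
\emph{Every proper $4$-coloring of a planar graph has an extension.}
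\end{quote}
For general graphs, Seymour's theorem that list arboricity equals
arboricity~\cite{Sey} (see also~\cite{Las}) shows that every $k$-coloring of
a graph of arboricity at most $k-2$ has an extension. For the classes in
Theorems~\ref{thm:A} and~\ref{thm:B} below, this argument needs $k+1$ colors
instead of $k$. In particular it gives five colors for $K_5$-minor-free
graphs.

\subsection*{New results}

\begin{theorem}\label{thm:A}
Let $k\ge4$. Let $G$ be a connected graph on $n$ vertices, and let $X$ be a
set of at most $k-4$ vertices such that $G-X$ is planar. Let $\phi$ be a
$k$-coloring of $G$ that restricts to a forest coloring of $G-X$. Then $G$
has a spanning tree $R$ such that every admissible coloring of $E(R)$ is the
restriction of an extension of $\phi$. In particular, $\phi$ has at least
$(k-2)^{n-1}$ extensions.
\end{theorem}

Schreib's theorem is the existence of one extension when $k=4$ and $\phi$ is
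proper. The bounds $k-4$ and $(k-2)^{n-1}$ are both best possible, and for
$k=4$ the base $2$ is best possible even for triangulations
(Section~\ref{sec:sharp}).

\begin{theorem}\label{thm:B}
Every $K_5$-minor-free graph has a generalized total $4$-coloring. If the
graph is edge-maximal without a $K_5$ minor, then every proper $4$-coloring
has an extension.

More generally, let $k\ge4$. Every graph that becomes $K_5$-minor-free after
deleting at most $k-4$ vertices has a generalized total $k$-coloring, and so
does every graph obtained from such graphs by clique-sums.
\end{theorem}

Thus a minor-closed class satisfies the Borowiecki--Broere statement if and
only if it does not contain $K_5$. The graph $K_k$ shows that the number of
colors is optimal for every $k$.

Now let $G$ be embedded in a closed connected surface $\Sigma$ of Euler
genus $g$, that is, of Euler characteristic $2-g$. The embedding need not be
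cellular. Let $\sigma_c(G)$ be the number of components of
$\Sigma\setminus G[V_c]$ that contain a vertex of $G$. With
$x^+=\max(x,0)$, put
\[
 s(\phi)=\sum_c\bigl(\sigma_c(G)-1\bigr)^+ .
\]
An embedded forest does not separate $\Sigma$, so $s(\phi)=0$ for every
forest coloring.

\begin{theorem}\label{thm:C}
Let $G$ be embedded in a surface of Euler genus $g$, and let
$\phi\colon V(G)\to[4]$ be arbitrary. One can delete at most
\[
 \bigl(3g+s(\phi)-2\bigr)^+
\]
edges so that $\phi$ has an extension in the remaining graph. If $G$ is a
triangulation of the surface and $\phi$ is not constant, this is exactly the
minimum number of deletions. In particular, a $4$-coloring of a plane
triangulation has an extension if and only if the four graphs $G-V_c$ have
at most six components in total.
\end{theorem}

Barycentric subdivision gives properly colored triangulations of every
surface. So on each surface other than the sphere, the worst proper
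$4$-colorings fail to extend by exactly $3g-2$ edges.

The spanning tree in Theorem~\ref{thm:A} comes from a statement about
arbitrary graphs and lists, which we have not found in the literature. It
applies equally to the colorings in Theorems~\ref{thm:B} and~\ref{thm:C}. An
\emph{$L$-coloring} of a set of edges gives each edge $e$ a color from
$L(e)$.

\begin{theorem}\label{thm:D}
Let $G$ be a connected graph with a finite list $L(e)$ on each edge. If
$E(G)$ has an acyclic $L$-coloring, then $G$ has a spanning tree $R$ such
that every $L$-coloring of $E(R)$ extends to an acyclic $L$-coloring of
$E(G)$.
\end{theorem}

\subsection*{Methods}
The reduction to matroid union in Section~\ref{sec:surplus} is taken
from~\cite{Sch}. Schreib verifies the rank condition by completing the graph
to a triangulation. We instead prove a more general inequality by a
dimension count over $\F_2$ (Lemma~\ref{lem:euler}), in which an
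orthogonality relation takes the place of his Jordan curve argument. We then
show that suitable forms of the inequality survive adding vertices and
pasting along cliques. Theorem~\ref{thm:D} is proved with a determinant.
Besides standard facts on surfaces~\cite{MT}, we use the matroid union
theorem and, for Theorem~\ref{thm:B} only, Wagner's structure theorem and
the Four Color Theorem.

\section{The surplus}\label{sec:surplus}

Fix a graph $G$ and a $k$-coloring $\phi$, where $k\ge4$. Subgraphs inherit
the coloring. Write $\kappa(J)$ for the number of components of $J$, with
$\kappa(\emptyset)=0$. Let $M_c$ be the matroid on $E(G)$ obtained from the
cycle matroid of $G-V_c$ by adding the other edges as loops, and let $r_c$
be its rank function. An extension of $\phi$ is a partition of $E(G)$ into
sets independent in $M_1,\dots,M_k$, respectively. Define the
\emph{surplus} of $A\subseteq E(G)$ by
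\[
 \delta(A)=\sum_{c=1}^k r_c(A)-|A|.
\]
The matroid union theorem (\cite{EF}, \cite[Chapter~42]{Schr}) states that
the largest union of independent sets of $M_1,\dots,M_k$ has size
$\min_A\bigl(|E(G)\setminus A|+\sum_c r_c(A)\bigr)$. This gives the
following.

\begin{lemma}\label{lem:union}
The least number of edges whose deletion allows an extension of $\phi$ is
$\max_{A\subseteq E(G)}(-\delta(A))$. In particular, $\phi$ has an extension
if and only if $\delta(A)\ge0$ for all $A$. \qed
\end{lemma}

If $H$ is a subgraph with $n$ vertices and $m$ edges, then
$r_c(E(H))=|V(H)\setminus V_c|-\kappa(H-V_c)$. Therefore
\begin{equation}\label{eq:delta}
 \delta(E(H))=(k-1)n-m-\sum_c\kappa(H-V_c).
\end{equation}
This quantity is additive over the components of $H$.

\section{An Euler inequality for colored graphs}

\begin{lemma}\label{lem:euler}
Let $H$ be a graph with $n$ vertices, $m\ge2$ edges and no isolated vertex,
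embedded in a surface $\Sigma$ of Euler genus $g$. Let $\phi$ be any
$k$-coloring of $H$. Suppose that $k=4$ or that every face is an open disk.
Then
\[
 m+\sum_c\bigl(\kappa(H-V_c)-\sigma_c(H)\bigr)\le 3n-6+3g.
\]
\end{lemma}

\begin{proof}
Each face $F$ is the interior of a compact connected surface with $b_F\ge1$
boundary circles. These circles trace closed walks of $H$, the
\emph{boundary walks} of $F$. Let $\ell_F$ be their total length. Over all
faces, every edge is traversed exactly twice.

Every boundary walk has length at least $2$. One of length $2$ goes around a
component $K_2$, and since $H\ne K_2$ and $\Sigma$ is connected, its face
has another boundary walk. Hence $\ell_F\ge3$ whenever $b_F=1$.

Put $q_F=\ell_F+3b_F-6$. A compact connected surface with $b$ boundary
circles has Euler characteristic at most $2-b$, so
$2-g\le n-m+\sum_F(2-b_F)$. Together with $\sum_F\ell_F=2m$, this gives
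$\sum_Fq_F\le3n-6+3g-m$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \sum_c\bigl(\kappa(H-V_c)-\sigma_c(H)\bigr)\le\sum_Fq_F.
\end{equation}

Let $W_c$ be the space of functions $V(H)\setminus V_c\to\F_2$ that are
constant on each component of $H-V_c$. Put $W=\bigoplus_cW_c$, so that
$\dim W=\sum_c\kappa(H-V_c)$. Call $x\in W_c$ \emph{flat} on a boundary
walk, or on a face, if $x$ is constant on those vertices of the walk, or of
the face boundary, that lie outside $V_c$. An element of $W$ is flat if all
its coordinates are. Let $Z\le W$ consist of the elements that are flat on
every face.

\smallskip
\emph{Step 1: $\dim Z\le\sum_c\sigma_c(H)$.}
Let $x\in W_c$ be flat on every face. Extend $x$ to $\Sigma\setminus H[V_c]$
as follows. On an open edge not in $H[V_c]$, use the value at an end outside
$V_c$. On a face, use the common value at its boundary vertices outside
$V_c$, or $0$ if there are none. This function is well defined and locally
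constant. Hence $x$ is determined by one value for each of the $\sigma_c(H)$
components that contain a vertex.

\smallskip
\emph{Step 2: faces that do not alternate.}
Consider a boundary walk of length $\ell$ on which $p$ colors occur. If
$p=1$, every element of $W$ is flat on it. If $p\ge2$, split the walk
cyclically into maximal monochromatic runs of vertices. Let there be
$t\le\ell$ runs, of which $t_c$ have color $c$. If $t_c=0$, every $x\in W_c$
is flat on the walk. Otherwise, removing the runs of color $c$ leaves $t_c$
walks in $H-V_c$, so flatness of $x\in W_c$ is given by $t_c-1$ linear
conditions. Flatness on the walk thus imposes at most $t-p$ conditions on
$W$.

In all cases there are at most $\ell-2$ conditions. If $\ell\ge3$, there are
at most $\ell-3$, unless $p=2$ and $t=\ell$.

Call a face \emph{alternating} if it has a single boundary walk and that
walk alternates between two colors. We claim that flatness on any other face
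$F$ imposes at most $q_F$ conditions. For $b_F=1$ we have just shown this.
If $b_F\ge2$, then $k=4$. Flatness on the separate walks imposes at most
$\ell_F-2b_F$ conditions, and making the constants agree imposes at most
$4(b_F-1)$ more. The total is at most $\ell_F+2b_F-4\le q_F$.

Let $Y_c\le W_c$ consist of the functions that are flat on all
nonalternating faces, and put $Y=\bigoplus_cY_c$. Then
\begin{equation}\label{eq:step2}
 \dim W-\dim Y\le\sum_{F\text{ nonalternating}}q_F.
\end{equation}

\smallskip
\emph{Step 3: alternating faces.}
Fix colors $a<b$, and let $\mathcal F_{ab}$ be the set of faces alternating
between them. Write the boundary walk of $F\in\mathcal F_{ab}$ as
$u_1v_1\cdots u_jv_j$, with $u_i\in V_a$, $v_i\in V_b$, $j=\ell_F/2\ge2$ and
$v_0=v_j$. For $x\in Y_a$ and $y\in Y_b$ define vectors in $\F_2^{j-1}$ by
\[
 \alpha_F(x)=\bigl(x(v_{i-1})+x(v_i)\bigr)_{i=2}^j,\qquad
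 \beta_F(y)=\bigl(y(u_i)+y(u_1)\bigr)_{i=2}^j.
\]
They vanish exactly when $x$, respectively $y$, is flat on $F$. Since
$\sum_{i=1}^j(x(v_{i-1})+x(v_i))=0$, we have
\begin{equation}\label{eq:pair}
 \alpha_F(x)\cdot\beta_F(y)
 =\sum_{i=1}^j y(u_i)\bigl(x(v_{i-1})+x(v_i)\bigr).
\end{equation}

Give each edge $uv$ with $u\in V_a$ and $v\notin V_a$ the weight $y(u)x(v)$,
and give all other edges weight $0$. Sum the weights along all boundary
walks. The result is $0$, because every edge is traversed twice. The faces
contribute as follows.
\begin{itemize}
\item On a nonalternating face both $x$ and $y$ are flat, so all its edges
with exactly one end in $V_a$ have the same weight. A closed walk makes an
even number of traversals of such edges. The contribution is $0$.
\item An alternating face that does not use color $a$ contributes $0$.
\item On a face alternating between $a$ and some $c\ne b$, the walk avoids
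$V_b$, so $y$ is constant on it. The two edges at each occurrence of a
vertex of color $c$ cancel. The contribution is $0$.
\item A face in $\mathcal F_{ab}$ contributes \eqref{eq:pair}.
\end{itemize}
Let $\alpha=(\alpha_F)_{F\in\mathcal F_{ab}}$ and
$\beta=(\beta_F)_{F\in\mathcal F_{ab}}$. We have shown that $\alpha(Y_a)$
and $\beta(Y_b)$ are orthogonal subspaces of $\F_2^N$, where
$N=\sum_{F\in\mathcal F_{ab}}(\ell_F/2-1)$. Since $\ell_F\ge4$ for these
faces,
\[
 \dim\alpha(Y_a)+\dim\beta(Y_b)\le N
 \le\sum_{F\in\mathcal F_{ab}}(\ell_F-3)=\sum_{F\in\mathcal F_{ab}}q_F.
\]
For $c\notin\{a,b\}$, every element of $W_c$ is flat on these faces. So the
left side is the codimension in $Y$ of the subspace that is flat on all of
$\mathcal F_{ab}$. Summing over $a<b$ gives
\[
 \dim Y-\dim Z\le\sum_{F\text{ alternating}}q_F.
\]
With Step~1 and \eqref{eq:step2}, this proves \eqref{eq:goal}.
\end{proof}

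\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $A\subseteq E(G)$. If $|A|\le1$, then $\delta(A)\ge0$. Otherwise let $H$
consist of the edges of $A$ and their ends. We have
$\sigma_c(H)\le\sigma_c(G)$, because vertices in different components of
$\Sigma\setminus H[V_c]$ lie in different components of its subset
$\Sigma\setminus G[V_c]$. By \eqref{eq:delta} and Lemma~\ref{lem:euler},
\[
 -\delta(A)\le3g-6+\sum_{c=1}^4\sigma_c(G)\le3g+s(\phi)-2.
\]
Lemma~\ref{lem:union} now gives the upper bound.

Suppose that $G$ is a triangulation, so $|E(G)|=3|V(G)|-6+3g$. Each
component of $G-V_c$ lies in one component of $\Sigma\setminus G[V_c]$, so
$\kappa(G-V_c)\ge\sigma_c(G)$. Lemma~\ref{lem:euler} forces equality for
every $c$. If $\phi$ is not constant, all four of these numbers are
positive, so $\sum_c\kappa(G-V_c)=s(\phi)+4$. Then
$-\delta(E(G))=3g+s(\phi)-2$ by \eqref{eq:delta}, and the bound is exact.

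Taking $g=0$ gives the last assertion for nonconstant $\phi$. A constant
coloring of a plane triangulation has $s(\phi)=0$ and
$\sum_c\kappa(G-V_c)=3$, so the assertion holds for it too.
\end{proof}

\section{Adding vertices}

For a connected colored graph $H$, and for integers $d,n\ge1$, put
\[
 \mu(H)=|E(H)|+\sum_c\bigl(\kappa(H-V_c)-1\bigr)^+,\qquad
 f_d(n)=\sum_{i=0}^{n-1}\min(i,d).
\]
Call a colored graph \emph{$d$-sparse} if $\mu(H)\le f_d(|V(H)|)$ for every
nonempty connected subgraph $H$. A $d$-sparse graph is also $(d+1)$-sparse.
Note that $f_3(n)=3n-6$ for $n\ge3$.

Let $H$ be connected, with $n\ge3$ vertices, a forest coloring, and a
cellular embedding of Euler genus $g$. Then $\sigma_c(H)=1$, except when
$H-V_c$ is empty, in which case $\sigma_c(H)=0$. So Lemma~\ref{lem:euler}
reads
\begin{equation}\label{eq:mu}
 \mu(H)\le3n-6+3g,
\end{equation}
for any number of colors.

The \emph{Wagner graph} is an $8$-cycle together with the four edges joining
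opposite vertices.

\begin{lemma}\label{lem:base}
Planar graphs and the Wagner graph are $3$-sparse under every forest
coloring.
\end{lemma}

\begin{proof}
We have $\mu(K_1)=0=f_3(1)$ and $\mu(K_2)=1=f_3(2)$. Larger connected planar
graphs are covered by \eqref{eq:mu}.

Deleting an edge of the defining $8$-cycle from the Wagner graph leaves an
outerplanar ladder plus one edge, which is planar. So a nonplanar subgraph
$H$ contains the whole $8$-cycle. Then $\kappa(H-V_c)\le|V_c|$ for each
nonempty class, and at least two classes are nonempty. Hence
$\mu(H)\le12+(8-2)=18=f_3(8)$.
\end{proof}

\begin{lemma}\label{lem:cone}
If $G-v$ is $d$-sparse, then $G$ is $(d+1)$-sparse, whatever the color
of~$v$.
\end{lemma}

\begin{proof}
It suffices to consider a connected subgraph $H$ that contains $v$ and has
at least two vertices. Let $P_1,\dots,P_j$ be the components of $H-v$. Put
$n_i=|V(P_i)|$ and $H_i=H[V(P_i)\cup\{v\}]$.

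Compare $\mu(H_i)$ with $\mu(P_i)$. The number of edges grows by
$\deg_{H_i}(v)$, which lies between $1$ and $n_i$. The term of color
$\phi(v)$ does not change. The term of another color $c$ grows by at most
$1$, and it grows only if all neighbors of $v$ in $P_i$ have color $c$ and
$P_i-V_c$ is nonempty. This happens for at most one color, and it implies
$\deg_{H_i}(v)\le n_i-1$. Thus
\[
 \mu(H_i)\le\mu(P_i)+n_i\le f_d(n_i)+n_i=f_{d+1}(n_i+1).
\]

For $c\ne\phi(v)$ we have $\kappa(H-V_c)-1=\sum_i(\kappa(H_i-V_c)-1)$. For
$c=\phi(v)$ we have $\kappa(H-V_c)=\sum_i\kappa(H_i-V_c)$. It follows that
\[
 \mu(H)\le j-1+\sum_i\mu(H_i)\le j-1+\sum_if_{d+1}(n_i+1).
\]
Finally, for $a,b\ge2$,
\[
 f_{d+1}(a+b-1)-f_{d+1}(a)=\sum_{i=1}^{b-1}\min(a-1+i,\,d+1)\ge f_{d+1}(b)+1,
\]
since each term is at least $\min(i,d+1)$, with strict inequality for $i=1$.
Applying this $j-1$ times gives $\mu(H)\le f_{d+1}(1+\sum_in_i)$.
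\end{proof}

Call a $k$-colored graph $G$ \emph{robust} if
\[
 \delta(A)\ge\delta(E(K))
\]
whenever $K$ is a complete subgraph, possibly empty, and
$E(K)\subseteq A\subseteq E(G)$. Taking $K$ empty shows that the coloring of
a robust graph has an extension.

\begin{lemma}\label{lem:sparse}
Let $k\ge4$, and let $G$ be $(k-1)$-sparse under a $k$-coloring $\phi$. Then
$\phi$ has an extension. If $\phi$ is proper, then $G$ is robust.
\end{lemma}

\begin{proof}
Put $h(n)=(k-1)n-k-f_{k-1}(n)$. This function is nondecreasing, and
$h(2)=k-3>0$. By \eqref{eq:delta}, a connected subgraph $H$ with $n\ge2$
vertices satisfies
\begin{equation}\label{eq:h}
 \delta(E(H))\ge(k-1)n-k-\mu(H).
\end{equation}
The right side is at least $h(n)>0$. By additivity over components,
$\delta(A)\ge0$ for every $A$, so $\phi$ has an extension.

Now let $\phi$ be proper, let $K$ be a complete subgraph with $z$ vertices,
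and let $A\supseteq E(K)$. The case $z\le1$ has just been treated. Otherwise
$2\le z\le k$, every $K-V_c$ is nonempty and connected, and
$f_{k-1}(z)=\binom z2$. So $\delta(E(K))=h(z)$. In the graph formed by $A$,
the component containing $K$ has surplus at least $h(z)$, and the other
components have nonnegative surplus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:base}, $G-X$ is $3$-sparse. By Lemma~\ref{lem:cone}, $G$
is $(k-1)$-sparse, and by Lemma~\ref{lem:sparse}, $\phi$ has an extension.
Apply Theorem~\ref{thm:D}, proved independently in Section~\ref{sec:tree},
to the lists $L(uv)=[k]\setminus\{\phi(u),\phi(v)\}$. Each of the $n-1$
edges of the resulting tree has at least $k-2$ admissible colors.
\end{proof}

The same lemmas show when extra colors remove the obstruction in
Theorem~\ref{thm:C}.

\begin{corollary}
If $k\ge4$ and $3g\le(k-2)(2k-7)$, then every forest $k$-coloring of a graph
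of Euler genus at most $g$ has an extension. In particular this holds for
$k=5$ on the projective plane, the torus and the Klein bottle.
\end{corollary}

\begin{proof}
Inequality \eqref{eq:h} holds for every coloring. So it suffices to show
that $\mu(H)\le(k-1)n-k$ for each connected subgraph $H$ with $n\ge2$
vertices.

Applying Lemma~\ref{lem:cone} repeatedly, starting from a single vertex,
gives $\mu(H)\le\binom n2$. The concave function $(k-1)n-k-\binom n2$ equals
$k-3$ at $n=2$ and at $n=2k-3$. This settles the case $n\le2k-3$.

For $n\ge2k-2$, take an embedding of $H$ of minimum Euler genus, which is
cellular. By \eqref{eq:mu},
\[
 (k-1)n-k-\mu(H)\ge(k-4)(2k-2)-k+6-3g=(k-2)(2k-7)-3g\ge0.\qedhere
\]
\end{proof}

\section{Clique-sums and excluded minors}

We say that $G$ is obtained by \emph{pasting} $G_1$ and $G_2$ if
$G=G_1\cup G_2$ and $G_1\cap G_2$ is complete, possibly empty. A
\emph{clique-sum} is obtained by pasting and then possibly deleting edges of
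the intersection.

\begin{lemma}\label{lem:paste}
Let a $k$-colored graph $G$ be obtained by pasting $G_1$ and $G_2$. If $G_1$
and $G_2$ are robust, then so is $G$.
\end{lemma}

\begin{proof}
Put $Q=G_1\cap G_2$, $E_1=E(G_1)$ and $E_Q=E(Q)$. Let $K$ be a complete
subgraph of $G$, and let $A\supseteq E(K)$. The graph $K$ lies in $G_1$ or
in $G_2$, say in $G_1$. Put $A_1=A\cap E_1$ and $A_2=A\setminus E_1$. For
every color $c$,
\[
 r_c(A)-r_c(A_1)\ \ge\ r_c(E_1\cup A_2)-r_c(E_1)\ =\ r_c(E_Q\cup A_2)-r_c(E_Q).
\]
The inequality is submodularity. For the equality, note that
$A_2\subseteq E(G_2)$. Two distinct vertices of $G_2-V_c$ are joined by a
path in $G_1-V_c$ exactly when both lie in $Q$, that is, exactly when they
are joined in $Q-V_c$. So contracting $E_1$ in $M_c$ has the same effect on
$A_2$ as contracting $E_Q$.

Summing over $c$, and using the robustness of $G_2$ and then of $G_1$, we
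get
\[
 \delta(A)\ge\delta(A_1)+\delta(E_Q\cup A_2)-\delta(E_Q)
 \ge\delta(A_1)\ge\delta(E(K)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Call a graph \emph{basic} if deleting at most $k-4$ vertices leaves a planar
graph or the Wagner graph. Let $\mathcal C_k$ be the class of graphs
obtained from basic graphs by repeated pasting.

Every basic graph has a proper $k$-coloring. Indeed, planar graphs are
$4$-colorable~\cite{AH}, so is the cubic Wagner graph, and each deleted
vertex can be given a new color. Permuting colors shows that pasting
preserves proper $k$-colorability. By Lemmas~\ref{lem:base},
\ref{lem:cone} and~\ref{lem:sparse}, a basic graph is robust under every
proper $k$-coloring. By Lemma~\ref{lem:paste}, the same is true of every
graph in $\mathcal C_k$. Thus every graph in $\mathcal C_k$ has a proper
$k$-coloring, and each such coloring has an extension.

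Wagner's theorem (\cite{Wag}, \cite[Theorem~7.3.4]{Die}) states that every
edge-maximal $K_5$-minor-free graph with at least four vertices is obtained
from plane triangulations and copies of the Wagner graph by repeated pasting
along triangles and edges. Smaller graphs are planar. So all edge-maximal
$K_5$-minor-free graphs lie in $\mathcal C_4$. Generalized total colorings
restrict to subgraphs, and the first two assertions follow.

Suppose now that $G-X$ is $K_5$-minor-free and $|X|\le k-4$. Add edges to
make $G-X$ edge-maximal without a $K_5$ minor, and join each vertex of $X$
to all other vertices. Adding $X$ to every piece and every pasting clique in
Wagner's construction shows that the resulting graph lies in $\mathcal C_k$.
Hence $G$ is a spanning subgraph of a member of $\mathcal C_k$. A clique-sum
of two such spanning subgraphs is again one, since their supergraphs can be
pasted along the same clique.
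\end{proof}

\section{A freely colorable spanning tree}\label{sec:tree}

The following argument is related to the classical determinant proof, for
vectors, of the multiple basis exchange property (see Greene~\cite{Gre}).
Its minimal-support step is in the spirit of the Frankl--Pach bound for null
designs~\cite{FP}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may assume that $E=E(G)$ is nonempty. Orient the edges, and for $e=uv$
put $b_e=\one_u-\one_v\in\Q^{V(G)}$. Let $B$ be the span of these vectors. A
set of edges is a forest if and only if its vectors are independent. It
contains a spanning tree if and only if its vectors span $B$.

Let $C=\bigcup_eL(e)$ and $U=\bigoplus_{c\in C}B$. Let $\pi\colon U\to B$ be
the surjection that adds the coordinates. For $y\in\Q^{L(e)}$, extended by
zero to $C$, put
\[
 \iota_e(y)=(y_cb_e)_{c\in C}\in U,\qquad \tau(y)=\sum_cy_c.
\]
Then $\pi(\iota_e(y))=\tau(y)b_e$. An $L$-coloring $\psi$ of $E$ is acyclic
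if and only if the vectors $\iota_e(\one_{\psi(e)})$, $e\in E$, are linearly
independent.

Let $\psi_0$ be an acyclic $L$-coloring. The vectors
$\iota_e(\one_{\psi_0(e)})$ are independent, and their images under $\pi$
span $B$. So they can be completed to a basis of $U$ by vectors
$z_1,\dots,z_p\in\ker\pi$. Fix coordinates on $U$ and an order on $E$. For
$w=(w_e)_{e\in E}$ with $w_e\in\Q^{L(e)}$, define
\[
 D(w)=\det\bigl((\iota_e(w_e))_{e\in E},\,z_1,\dots,z_p\bigr),\qquad
 S(w)=\{e:\tau(w_e)\ne0\}.
\]
The function $D$ is linear in each $w_e$ and is not identically zero.

Choose $w$ with $D(w)\ne0$ and with $S=S(w)$ as small as possible. After
rescaling, $\tau(w_e)=1$ for all $e\in S$. The columns of the determinant
span $U$. Applying $\pi$ shows that the vectors $b_e$, $e\in S$, span $B$.
So $S$ contains the edge set of a spanning tree $R$.

Take any $L$-coloring of $E(R)$, and extend it arbitrarily to an
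$L$-coloring $\theta$ of $S$. For $e\in S$ write
$\one_{\theta(e)}=w_e+y_e$, so that $\tau(y_e)=0$. Define $w'$ by
$w'_e=\one_{\theta(e)}$ for $e\in S$ and $w'_e=w_e$ otherwise. Expand
$D(w')$ by multilinearity in the sums $w_e+y_e$. A term that uses some $y_e$
has the form $D(w'')$ with $S(w'')\subsetneq S$, so it vanishes by
minimality. Hence $D(w')=D(w)\ne0$.

Now expand each $w'_e$ with $e\notin S$ in the unit vectors of $\Q^{L(e)}$.
Some term is nonzero. That term gives an $L$-coloring $\psi$ of $E$ that
agrees with $\theta$ on $S$ and for which the vectors
$\iota_e(\one_{\psi(e)})$ are independent. Thus $\psi$ is acyclic.
\end{proof}

The same proof works for any matroid representable over a field, with a
basis in place of the spanning tree.

\section{Sharpness}\label{sec:sharp}

\subsection*{The number of deleted vertices}
The graph $K_{k-1,N}$ becomes planar after deleting $k-3$ vertices. Color
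its two sides $1$ and $2$. Only $k-2$ colors are admissible on its edges, so
an extension requires $(k-1)N\le(k-2)(N+k-2)$, that is, $N\le(k-2)^2$. Thus
$k-4$ cannot be replaced by $k-3$ in Theorem~\ref{thm:A}.

For $k=4$ this gives a proper coloring of $K_{3,5}$ with no extension. That
graph has treewidth $3$ and so has no $K_5$ minor. Edge-maximality therefore
cannot be dropped from the second assertion of Theorem~\ref{thm:B}.

\subsection*{The tree cannot be arbitrary}
Join two nonadjacent vertices of color $1$ to all vertices of a $2t$-cycle
colored alternately $2$ and $3$. This planar graph has $6t$ edges. In an
extension with four colors, the classes $2$, $3$ and $4$ have at most $t+1$,
$t+1$ and $2t+1$ edges. So at least $2t-3$ edges have color $1$, and all of
them lie on the cycle. Hence the tree $R$ of Theorem~\ref{thm:A} contains at
most three edges of the cycle.

\subsection*{The number of extensions}
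A properly $k$-colored tree has exactly $(k-2)^{n-1}$ extensions. For $k=4$,
the exponential rate is also attained by triangulations.

\begin{proposition}
There are arbitrarily large plane triangulations on $n$ vertices in which
every proper $4$-coloring has at most $2^nn^{O(1)}$ extensions.
\end{proposition}

\begin{proof}
Start with a triangle. In each of $p$ rounds, insert a vertex into every
bounded face and join it to the three corners. Then $n=3+(3^p-1)/2$. For an
inserted vertex $v$, let $\Delta_v$ be the triangle into which it was
inserted. Let $I_v$ and $E_v$ be the sets of vertices and edges inside
$\Delta_v$ in the final graph, so $|E_v|=3|I_v|$. Inclusion of the sets
$I_v$ makes the inserted vertices a rooted ternary tree with $p$ levels.

Fix a proper $4$-coloring $\phi$ and an extension $\psi$. The four forests
$(V\setminus V_c,\psi^{-1}(c))$ have $3n-(3n-6)=6$ components in total, and
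at least four of these meet the outer triangle. Call $v$ \emph{defective} if
one of the six components lies entirely in $I_v$. Ancestors of defective
vertices are defective, and no three defective vertices have pairwise
disjoint sets $I_v$. So the defective vertices form a union of at most two
paths from the root. There are at most $n^2$ possibilities for this set, and
it has at most $2p$ elements.

Suppose that $v$ is not defective. Every vertex of $I_v\setminus V_c$ is
joined to $\Delta_v$ by a path of color $c$, so $E_v$ has at least
$|I_v\setminus V_c|$ edges of color $c$. These four bounds sum to $|E_v|$,
so each is an equality. The same holds for the children of $v$. By
subtraction, the three edges from $v$ to $\Delta_v$ use each color other
than $\phi(v)$ exactly once. These are also the colors of the three corners,
so only two such assignments are admissible.

There are at most $8$ admissible colorings of the three edges from a
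defective vertex $v$ to $\Delta_v$, and at most $8$ of the outer triangle.
The number of extensions is therefore at most
$n^2\,8^{2p+1}\,2^n=2^nn^{O(1)}$.
\end{proof}

\subsection*{An open case}
Theorem~\ref{thm:B} strengthens the case of Hadwiger's conjecture that
excludes $K_5$. We do not know whether every $K_6$-minor-free graph has a
generalized total $5$-coloring. Every sufficiently large $6$-connected
$K_6$-minor-free graph becomes planar after deleting one vertex~\cite{KNTW}.
For these graphs the answer is yes by Theorem~\ref{thm:B}, and every proper
$5$-coloring extends by Theorem~\ref{thm:A}.

\end{document}
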